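\documentclass[11pt]{amsart}

\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Proposition}

\title[The Slater--V\'elez differences]{A direct proof that the Slater--V\'elez sequence\\ uses every difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floros recently proved that every positive integer is a consecutive absolute difference of the greedy sequence of Slater and V\'elez, answering their question of 1977. We give a shorter, direct proof. It consists of one inequality followed by one application of the greedy rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb N$ be the set of positive integers. Put $a_1=1$, and let $a_{k+1}$ be the least positive integer not among $a_1,\dots,a_k$ for which $|a_{k+1}-a_k|$ differs from all earlier consecutive absolute differences. Only finitely many candidates are excluded at each step, so the sequence is well defined. It begins
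\[
1,\ 2,\ 4,\ 7,\ 3,\ 8,\ 14,\ 5,\ 12,\ 20,\ 6,\ 16,\ 27,\ 9,\ \dots
\]
and is entry A081145 of \cite{OEIS}. Slater and V\'elez \cite{SV} proved that every positive integer occurs as a term, and asked whether every positive integer also occurs as a difference. Floros \cite{F} answered this in October 2026.

\begin{theorem}[Floros]
The sequence $(|a_{k+1}-a_k|)_{k\ge1}$ is a permutation of $\mathbb N$.
\end{theorem}

The only previous proof we know is that of \cite{F}. It studies the number $A(X)$ of terms $a_k\le X$ with $a_{k+1}>a_k$, and has two parts. One shows that a missing difference would make $A(X)-X/2$ bounded above. The other, longer part is a lemma stating that $A(X)-X/2$ is unbounded above for every permutation of $\mathbb N$ with distinct differences.

What is new here is a proof that does not count ascents and needs neither estimate. To find the difference $h$, we take the first-visited member of each of the overlapping pairs $\{v-h,v\}$ and sum over $v$. We retain two observations from \cite{F}. The first is that the greedy rule links any two numbers at distance $h$. The second is that the starting point of a downward step is its landing point plus its length, and that sums of landing points and of lengths are large because neither can repeat.

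As in \cite{F}, the only earlier result used is that every positive integer is a term. We reprove it in the appendix, so this note is self-contained.

\section{Proof of the theorem}

The differences are distinct by construction. We fix $h\in\mathbb N$ and show that it is one of them.

For each $v\in\mathbb N$, let $w_v$ be the earliest term of the sequence that lies in $\{v-h,v\}$; it exists because $v$ is a term. Let $x_v$ be the term following $w_v$, and put $y_v=|x_v-w_v|$.

A term $a_k$ can equal $w_v$ only for $v=a_k$ or $v=a_k+h$. Since the sequence repeats no term and no difference, each positive integer occurs at most twice among the $x_v$ and at most twice among the $y_v$. Hence, for every $n$,
\begin{equation}\label{eq}
\sum_{v=1}^{2n}(x_v+y_v-v)\ \ge\ 4(1+2+\dots+n)-(1+2+\dots+2n)\ =\ n .
\end{equation}
So $x_v+y_v>v$ for infinitely many $v$. At most $2h$ values of $v$ have $y_v\le h$, so we can fix one $v$ with
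\[
x_v+y_v>v,\qquad y_v>h,\qquad v>h .
\]

The step from $w_v$ to $x_v$ goes up, since otherwise $x_v+y_v=w_v\le v$. Therefore
\[
x_v=w_v+y_v>(v-h)+h=v .
\]
At this step the other member of $\{v-h,v\}$ was a positive integer, still unused, smaller than $x_v$, and at distance $h$ from $w_v$. The greedy rule can have rejected it only because $h$ had already occurred as a difference. \qed

\section{Comparison with the earlier proof}

In \cite{F} the numbers of ascents and descents in $\{1,\dots,X\}$ are unknown, and most of the work goes into controlling them. A translation argument first gives $A(X)\le X/2+C$. The $C$ smallest ascents are then set aside and the others are enumerated. The set $\{1,\dots,X\}$ is split into two parts, of sizes $p$ and $q$, and the sum of each part is estimated by a separate argument, one with a correction term. Finally, the two estimates are combined through $p^2+q^2\ge X^2/2$ to reach a contradiction.

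Indexing by the pairs $\{v-h,v\}$, and allowing a step to be counted twice, makes these stages unnecessary. The sum \eqref{eq} involves exactly $2n$ steps, counted with multiplicity, and the $v$th of them starts at a number at most $v$ by definition. No step has to be classified as upward or downward until the end, and then only one does.

\appendix
\section{Every positive integer is a term}

We claim no novelty for the following.

\begin{fact}[Slater and V\'elez \cite{SV}]
Every $m\in\mathbb N$ occurs in $(a_k)_{k\ge1}$.
\end{fact}

\begin{proof}
Suppose that $m$ does not occur. The terms are distinct, so there is an $N$ with $a_j>m$ for all $j\ge N$. Put $B=\max(a_1,\dots,a_N)$, and let $a_k$ be the first term exceeding $B+m$. Then $k>N$.

For $j<N$ we have $|a_{j+1}-a_j|<B<a_k-m$. For $N\le j<k$, both $a_j$ and $a_{j+1}$ lie in $(m,a_k]$, so again $|a_{j+1}-a_j|<a_k-m$. Thus the number $m$ and the difference $a_k-m$ are both unused when $a_{k+1}$ is chosen. This gives $a_{k+1}\le m$, contrary to the choice of $N$.
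\end{proof}

\end{document}
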